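\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\def\dbar{\bar\partial}
\def\ddbar{\partial\dbar}
\def\Re{{\rm Re\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[]{A short proof of the $L^2$-extension theorem\\ for $\dbar$-closed forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Berndtsson's extension theorem for $\dbar$-closed forms, with
the best absolute constant, from the Hodge theorem and one application
of Nakano's inequality. Only smooth forms and smooth metrics are used.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Ohsawa and Takegoshi, \cite{OT}, in the form given to it
by Manivel, \cite{Manivel}, extends holomorphic sections from a divisor
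$\Delta=s^{-1}(0)$ with control of the $L^2$-norm. The usual proofs
produce the extension as a weak limit, or by solving a $\dbar$-equation
with a singular weight. For $\dbar$-closed forms of higher degree this
is a source of trouble, since the form obtained need not be regular
enough to have values on $\Delta$, see \cite{Demailly}.

Koziarz, \cite{Koziarz}, got around the difficulty by extending
cohomology classes. Berndtsson, \cite[Theorem 3.1]{B}, then showed that
on a compact K\"ahler manifold the forms themselves extend, with an
absolute constant, and that in degree $q$ the curvature inequalities
are needed only after multiplication by $\omega^q$. Later, McNeal and
Varolin, \cite{MV}, treated Stein and essentially Stein manifolds, and
Chen and Rao, \cite{CR}, treated weakly pseudoconvex K\"ahler manifolds
under a strict positivity assumption. Recently Qing, Zhou and Zhu,
\cite{QZZ}, proved an optimal estimate for cohomology classes, with
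singular metrics whose curvature inequalities hold as $(1,1)$-currents.
They also announce an optimal estimate for smooth forms.

Our aim is to give a short proof of Berndtsson's theorem under its
original hypotheses. The proof in \cite{B} starts from a
$\dbar$-equation for a current and a dual estimate with a nonintegrable
weight. One then has to find a minimizer, show that it is smooth across
$\Delta$, identify the class of its restriction by residues and
duality, and remove an exact error with logarithmic cutoff functions.
None of these steps occurs below.

Here is the idea. If $U_0$ is one smooth closed extension, then so is
$U_0-sv$ for every smooth closed $v$. We fix a small $\delta>0$ and let
$v$ minimize $\|U_0-sv\|^2+\delta\|v\|^2$. This amounts to an orthogonal
projection for the smooth positive weight $|s|^2+\delta$, so $v$ is
smooth by ordinary Hodge theory. A basic estimate, obtained from
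Nakano's inequality by completing a square, shows that
\begin{equation}\label{key}
\|U_0-sv\|^2+\delta\|v\|^2\leq
\int_X\frac{\delta}{(|s|^2+\delta)^2}\,|U_0|^2 .
\end{equation}
For small $\delta$ the right hand side is close to an integral over
$\Delta$, so one small value of $\delta$ gives the extension we want,
and no limit of forms is taken. The same basic estimate, applied to a
harmonic form, shows that $U_0$ exists.

Several ingredients are borrowed. Inequality \eqref{key} is a division
estimate in the sense of Skoda, \cite{Skoda}, for the pair
$(s,\sqrt\delta)$. The idea of improving a given holomorphic extension
by division is due to Albesiano, \cite{Albesiano}. Takakura,
\cite{Takakura}, proved sharp division estimates, including ones of the
form \eqref{key}, and deduced the sharp extension theorem for
holomorphic forms on Stein manifolds. These two papers are the closest
to ours in method. Takakura's division theorem allows forms of higher
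degree, but it assumes semipositive curvature and gives solutions with
$L^2_{\rm loc}$ coefficients, so it does not apply here. Twisting
Nakano's inequality goes back to \cite{OT}, and our twist is an
adaptation of the one found by B\l ocki, \cite{Blocki}, and Guan and
Zhou, \cite{GZ}. The existence of $U_0$ is proved by the argument of
Enoki's injectivity theorem, \cite{Enoki}. What we add is the
observation that on a compact manifold a single inequality with smooth
weights gives both $U_0$ and \eqref{key}, and that the regularity
problem then never arises.

\section{$\dbar$-exact corrections}

Throughout, $(X,\omega)$ is a compact K\"ahler manifold of dimension
$n$, and $0\leq q\leq n-1$. We are given holomorphic line bundles $L$
and $S$ with smooth metrics $\phi$ and $\psi$, and a smooth divisor
$\Delta=s^{-1}(0)$, where $s$ is a holomorphic section of $S$ with
$ds\neq0$ on $\Delta$. All forms are smooth, and the words closed and
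exact refer to $\dbar$. We put
$$
\sigma:=\bar s e^{-\psi},
$$
which is a smooth section of $-S$.

Let $u$ be an $L$-valued $(n-1,q)$-form on $\Delta$. By orthogonal
projection onto $T\Delta$ we regard it as a form on $TX|_\Delta$. An
$(L+S)$-valued $(n,q)$-form $U$ on $X$ will be called an
\emph{extension} of $u$ if
$$
U=ds\wedge u\quad\text{at every point of }\Delta .
$$
This implies the weaker, intrinsic, condition that $U$, as a
$(0,q)$-form with values in $F:=K_X+L+S$, pulls back to $ds\wedge u$ on
$\Delta$. The following criterion is standard and involves no
curvature; compare \cite[Section 3]{MV} for the two notions of extension.

\begin{prop}\label{soft}
Suppose that multiplication by $s$ is injective from
$H^{q+1}(X,K_X+L)$ to $H^{q+1}(X,F)$. Then every closed $u$ has a closed
extension.
\end{prop}

\begin{proof}
The sequence
$0\to\mathcal O(K_X+L)\xrightarrow{s}\mathcal O(F)\to\mathcal O_\Delta(F)\to0$
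gives an exact sequence
$$
H^q(X,F)\to H^q(\Delta,F)\to H^{q+1}(X,K_X+L)\xrightarrow{s}H^{q+1}(X,F),
$$
so the first map is onto. If $q=0$ we are done. Otherwise we get a
closed form $U_1$ whose pullback to $\Delta$ is $ds\wedge u+\dbar a$.
Extend $a$ smoothly to $X$. Along $\Delta$ the form
$U_1-\dbar a-ds\wedge u$ has pullback zero, so it is divisible by
$\dbar\sigma=e^{-\psi}d\bar s$. Write it as $\dbar\sigma\wedge\xi$, with
$\xi$ obtained by contraction in the normal direction, and extend $\xi$
smoothly to $X$. Since $\sigma=0$ on $\Delta$, the form
$U_0:=U_1-\dbar(a+\sigma\xi)$ is a closed extension of $u$.
\end{proof}

\section{$\dbar$-closed extensions}

Norms, scalar products and the formal adjoint $\dbar^*$ will always
include the metrics of the bundles. Thus $|s|^2$ means
$s\bar se^{-\psi}$, while $|u|^2$ contains the factor $e^{-\phi}$ and
$|U|^2$ the factor $e^{-\phi-\psi}$. At a point where
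$\omega=i\sum dz_j\wedge d\bar z_j$, the forms $dz_I\wedge d\bar z_J$
are orthonormal. Integrals are taken against $\omega^n/n!$ on $X$ and
$\omega^{n-1}/(n-1)!$ on $\Delta$. The next statement is Theorem 3.1 of
\cite{B}, with the value $2\pi$ for the absolute constant.

\begin{thm}\label{main}
Suppose that, for some $\epsilon>0$,
\begin{equation}\label{curv}
i\ddbar\phi\wedge\omega^q\geq0,\qquad
i\ddbar\phi\wedge\omega^q\geq\epsilon\, i\ddbar\psi\wedge\omega^q,
\end{equation}
and $\log|s|^2\leq-1/\epsilon$. Then every smooth closed $L$-valued
$(n-1,q)$-form $u$ on $\Delta$ has a smooth closed extension $U$ with
$$
\int_X|U|^2\leq2\pi\int_\Delta|u|^2 .
$$
\end{thm}

We use two classical results, see \cite[Chapters VI and VII]{Book}. We
state them for the metric $\mu e^{-\phi}$ on $L$, where $\mu$ is any
smooth positive function. The adjoint of $\dbar$ for this metric is
$\alpha\mapsto\mu^{-1}\dbar^*(\mu\alpha)$.

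\medskip\noindent
{\it The Hodge theorem.} Every cohomology class contains a form $\alpha$
with $\dbar^*(\mu\alpha)=0$. Every $L$-valued form $f$ can be written
\begin{equation}\label{hodge}
f=\mu v+\dbar^*\beta,\qquad\dbar v=0,
\end{equation}
with $v$ and $\beta$ smooth. (This is the Hodge decomposition of $f/\mu$.)

\medskip\noindent
{\it Nakano's inequality.} If $\alpha$ is a closed $L$-valued
$(n,q+1)$-form, then
\begin{equation}\label{nakano}
\int_X\mu\,\big(i\ddbar(\phi-\log\mu)\big)[\alpha]\leq
\int_X\mu^{-1}|\dbar^*(\mu\alpha)|^2 .
\end{equation}
Here $\Theta[\alpha]:=\langle\Theta\wedge\Lambda_\omega\alpha,\alpha\rangle$
for a real $(1,1)$-form $\Theta$. In an orthonormal frame where $\Theta$
is diagonal with eigenvalues $\lambda_j$,
$$
\Theta[\alpha]=\sum_{|J|=q+1}\Big(\sum_{j\in J}\lambda_j\Big)|\alpha_J|^2 .
$$
The inner sums are the coefficients of $\Theta\wedge\omega^q/q!$, so
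$\Theta\wedge\omega^q\geq0$ implies $\Theta[\alpha]\geq0$.

\medskip

Put $b:=(1+1/\epsilon)^{-1}$, so that $e^{-1/\epsilon}<b<1$. In the
three lemmas below we assume only \eqref{curv} and $\max|s|^2<b$. We
take any $\delta>0$ so small that
$$
k:=|s|^2+\delta\leq b .
$$
The pointwise adjoint of multiplication by $s$ is multiplication by
$\sigma$. Let $N$ be the pointwise adjoint of
$U\mapsto\dbar\sigma\wedge U$. It sends $L$-valued $(n,q+1)$-forms to
$(L+S)$-valued $(n,q)$-forms. Since $\dbar k=s\,\dbar\sigma$, taking
adjoints in Leibniz' rule for $\dbar(\sigma U)$ and for $\dbar(g(k)v)$
gives
\begin{equation}\label{leibniz}
\dbar^*(s\alpha)=s\,\dbar^*\alpha-N\alpha,\qquad
\dbar^*\big(g(k)\alpha\big)=g(k)\,\dbar^*\alpha-g'(k)\,\sigma N\alpha
\end{equation}
for any smooth real function $g$. The curvature assumptions enter only
through the next lemma, which is proved in Section 3.1.

\begin{lma}[The basic estimate]\label{basic}
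If $\alpha$ is a closed $L$-valued $(n,q+1)$-form, then
$$
\int_X\frac{\delta(1-k)}{k^2}\,|N\alpha|^2\leq
\int_X\frac1k\,\big|\dbar^*\big((1-k)\alpha\big)\big|^2 .
$$
\end{lma}

We apply it first when the right hand side is zero.

\begin{lma}\label{exist}
Every closed $u$ has a closed extension $U_0$.
\end{lma}

\begin{proof}
We check the hypothesis of Proposition \ref{soft}. Represent a class in
the kernel of $s$ by a closed form $\alpha$ with
$\dbar^*((1-k)\alpha)=0$. The basic estimate gives $N\alpha=0$. By the
first formula in \eqref{leibniz}, applied to $(1-k)\alpha$, we get
$\dbar^*((1-k)s\alpha)=0$. Hence $(1-k)s\alpha$ is orthogonal to the
exact form $s\alpha$, and so $\alpha=0$.
\end{proof}

The second application gives \eqref{key}.

\begin{lma}\label{divide}
For every closed $(L+S)$-valued $(n,q)$-form $U_0$ there is a closed
$L$-valued $(n,q)$-form $v$ such that
$$
\int_X\big(|U_0-sv|^2+\delta|v|^2\big)\leq\int_X\frac{\delta}{k^2}\,|U_0|^2 .
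$$
\end{lma}

\begin{proof}
Use \eqref{hodge} twice to write $\sigma U_0=kv+\dbar^*\beta$ and
$\beta=(1-k)\alpha+\dbar^*\gamma$, with $v$ and $\alpha$ closed. Then
$$
w:=\sigma U_0-kv=\dbar^*\big((1-k)\alpha\big).
$$
Since $U_0$ and $v$ are closed,
$\dbar(w/k)=\dbar(\sigma/k)\wedge U_0=\delta k^{-2}\,\dbar\sigma\wedge U_0$.
Therefore
$$
\int_X\frac{|w|^2}{k}=\int_X\big\langle\dbar(w/k),(1-k)\alpha\big\rangle
=\int_X\frac{\delta(1-k)}{k^2}\,\langle U_0,N\alpha\rangle .
$$
By Cauchy's inequality and the basic estimate it follows that
$$
\int_X\frac{|w|^2}{k}\leq\int_X\frac{\delta(1-k)}{k^2}\,|U_0|^2 .
$$
On the other hand, expanding the squares shows that
$$
|U_0-sv|^2+\delta|v|^2=\frac{\delta}{k}\,|U_0|^2+\frac{|w|^2}{k}
$$
pointwise. Integrating this identity we get the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $u\neq0$. Fix one closed extension $U_0$, by Lemma
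\ref{exist}. For each small $\delta$, Lemma \ref{divide} gives a smooth
closed extension $U=U_0-sv$ with
$\int_X|U|^2\leq\int_X\delta k^{-2}|U_0|^2$. Moreover
$$
\lim_{\delta\to0}\int_X\frac{\delta\,|U_0|^2}{(|s|^2+\delta)^2}
=2\pi\int_\Delta\frac{|U_0|^2}{|ds|^2}=2\pi\int_\Delta|u|^2 .
$$
Indeed, the integrand tends to zero uniformly outside any neighbourhood
of $\Delta$. In a chart where $s=z_1$ one substitutes
$z_1=\sqrt\delta\,\zeta$ and uses dominated convergence and
$\int_{\mathbb C}(1+|\zeta|^2)^{-2}\,i\,d\zeta\wedge d\bar\zeta=2\pi$.

Thus the infimum of $\int_X|U|^2$ over smooth closed extensions is at
most $2\pi\int_\Delta|u|^2$. Of the bound on $s$ we have used only
$\max|s|^2<b$, so the same holds with $\psi$ replaced by $\psi-c$ for a
small constant $c>0$. This multiplies $|U|^2$ by $e^c$ and does not
change $|u|^2$. For the original metric the infimum is therefore
strictly less than $2\pi\int_\Delta|u|^2$, and the theorem follows.
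\end{proof}

\subsection{Proof of the basic estimate}

We apply Nakano's inequality with $\mu$ equal to
$$
\eta:=\log(b/k)+k-2+1/b .
$$
As a function of $k$ it has derivatives $\eta'=-(1-k)/k$ and
$\eta''=1/k^2$, and it satisfies
\begin{equation}\label{eta}
0<\frac{1-k}{\epsilon}\leq\eta\leq\frac{(1-k)^2}{k}.
\end{equation}
In fact, with $x=b/k\geq1$ and $1/\epsilon=1/b-1$, the two bounds on
$\eta$ read $1-1/x\leq\log x\leq(x-1)/b$.

Let $Ds=\partial s-s\,\partial\psi$ and
$\theta:=ie^{-\psi}Ds\wedge\overline{Ds}$. Since
$\dbar\sigma=e^{-\psi}\overline{Ds}$, we have
$\theta[\alpha]=|N\alpha|^2$. Also
$$
i\partial k\wedge\dbar k=|s|^2\theta,\qquad
i\ddbar k=\theta-|s|^2\,i\ddbar\psi,\qquad
\eta'+|s|^2\eta''=1-\frac{\delta}{k^2},
$$
so by the chain rule
$$
\eta\,i\ddbar(\phi-\log\eta)=
\eta\,(i\ddbar\phi-t\,i\ddbar\psi)
+\Big(\frac{\delta}{k^2}-1+\frac{|s|^2\eta'^2}{\eta}\Big)\theta,
\qquad t:=\frac{|s|^2}{k}\cdot\frac{1-k}{\eta}.
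$$
By \eqref{eta}, $0\leq t\leq\epsilon$. A convex combination of the two
inequalities \eqref{curv} therefore gives
$(i\ddbar\phi-t\,i\ddbar\psi)[\alpha]\geq0$, and we may drop this term
from the left hand side of \eqref{nakano}. In the right hand side we
have, by \eqref{leibniz},
$$
\eta^{-1}|\dbar^*(\eta\alpha)|^2=
\eta\,|\dbar^*\alpha|^2-2\eta'\,\Re\langle\dbar^*\alpha,\sigma N\alpha\rangle
+\frac{|s|^2\eta'^2}{\eta}\,|N\alpha|^2 .
$$
The terms containing $\eta'^2$ cancel. Using the upper bound in
\eqref{eta} we are left with
$$
\int_X\Big(\frac{\delta}{k^2}-1\Big)|N\alpha|^2\leq
\int_X\frac1k\Big((1-k)^2|\dbar^*\alpha|^2
+2(1-k)\,\Re\langle\dbar^*\alpha,\sigma N\alpha\rangle\Big).
$$
Now add $|\sigma N\alpha|^2/k=(1-\delta/k)|N\alpha|^2$ to both
integrands. The left one becomes $\delta(1-k)k^{-2}|N\alpha|^2$, and by
\eqref{leibniz} the right one becomes
$$
\frac1k\,\big|(1-k)\dbar^*\alpha+\sigma N\alpha\big|^2
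=\frac1k\,\big|\dbar^*\big((1-k)\alpha\big)\big|^2 .
$$
This proves Lemma \ref{basic}, and with it Theorem \ref{main}. \qed

\begin{remark}
For no $q$ can $2\pi$ be replaced by a smaller absolute constant. Let
$X=\mathbb P^1\times T$ with a product metric, where $T$ is a flat torus
of dimension $q$ and volume 1. Take $S=\mathcal O(1)$, $s=z$,
$L=\mathcal O(m)$, $\epsilon=m$, and
$$
\phi=\log(1+|z|^{2m}),\qquad\psi=(\phi+1)/m .
$$
The hypotheses of the theorem hold. Let $u$ be the volume form of
$\Delta=\{0\}\times T$, which has norm 1. Integrating a closed extension
$U$ over $T$ gives a holomorphic form $f(z)\,dz$ on $\mathbb C$ with
$f(0)=1$. By Cauchy's inequality and the mean value inequality,
$$
\int_X|U|^2\geq\int_{|z|<1}f\bar f\,e^{-\phi-\psi}\,i\,dz\wedge d\bar z
\geq\int_{|z|<1}e^{-\phi-\psi}\,i\,dz\wedge d\bar z,
$$
and the last integral tends to $2\pi$ as $m\to\infty$.
\end{remark}

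\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
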